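# Sharp detection boundaries for testing independence of high-dimensional samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider testing whether the $n$ columns of a $p\times n$ matrix-variate normal observation are independent, when their common mean and covariance matrix $\Sigma$ are unknown. For sparse, well-conditioned $\Sigma$, Chen and Liu (2018) detect correlations of size $\delta\sqrt{\log n/p}$ when $\delta>2\sqrt{A_p}$, where $A_p=p\|\Sigma\|_F^2/(\operatorname{tr}\Sigma)^2\ge1$. Their lower bound is $2$. We close this gap. A test with the same limiting null distribution attains the constant $2$, with no sparsity or eigenvalue condition on the correlations among samples. This constant is attainable if and only if $\log p=o(n)$. For general classes of covariance matrices, we bound the sharp constant from both sides through the minimax risk of estimating $\Sigma^{-1}$. In particular, when $p/n\to\infty$ and sparsity is dropped, $2\sqrt{A_p}$ cannot be improved.

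## 1. Introduction

Most procedures for high-dimensional data treat the observations $X_1,\dots,X_n\in\mathbb R^p$ as independent. This can fail, for example in microarray studies (Efron, 2009; Allen and Tibshirani, 2012). A standard model for such data is

$$
\mathbf X=(X_1,\dots,X_n)=\mu\mathbf 1'+\Sigma^{1/2}Z\Psi^{1/2},
$$

where $Z$ has independent $N(0,1)$ entries and $\Psi=(\psi_{ij})$ is positive definite with unit diagonal. Each sample has law $N(\mu,\Sigma)$, and independence is the hypothesis

$$
H_0:\ \Psi=I. \tag{1}
$$

If $\Sigma$ is known, whitening turns (1) into a familiar problem about the largest sample correlation (Jiang, 2004). For unknown $\Sigma$, tests were proposed by Efron (2009) and, when $p\asymp n$, by Pan, Gao and Yang (2014).

The closest work is Chen and Liu (2018), hereafter CL. They assume that both $\Sigma$ and $\Psi$ are well conditioned and weakly sparse, and that $cn\le p\le\exp(o(n^\gamma))$ for an exponent $\gamma<1$ that depends on the sparsity. Their max-type statistic has a Gumbel null limit. It detects a centered correlation of size $\delta\sqrt{\log n/p}$ if $\delta>2\sqrt{A_p}$, while no test succeeds for $\delta<2$. The gap can be large: for $\sigma_{kl}=0.8^{|k-l|}$, the constant $2\sqrt{A_p}$ is about $4.27$. We know of no later result that closes it.

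Transforming by an estimated precision matrix improves mean tests (Cai, Liu and Xia, 2014), and is used for correlation tests with replicated matrix observations (Chen et al., 2020). In problem (1) it meets two obstacles. As CL explain, the estimation error is too large for a plug-in argument. Moreover, sample splitting does not give independent parts under the alternative. We overcome both by adding to the CL statistic a control variate that has mean zero for every $\Psi$.

The results are as follows.

1. For the class of $\Sigma$ considered by CL, the sharp constant is $2$ whenever $\log p=o(n)$. Their conditions on $\Psi$ and their requirement $p\ge cn$ are not needed. In their range of $p$, the Gumbel limit is retained.
2. If $\log p/n$ is bounded away from zero, the constant $2$ is unattainable. If $\log p\ge2n$, the condition number bound $\kappa$ is an integer, and the sparsity bound is at least $\kappa$, the sharp constant is $\kappa^{1/2}+\kappa^{-1/2}$.
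3. For $p/n\to\infty$ and any well-conditioned class closed under shrinkage, the boundary lies between two values of $2\sqrt{\log n/\{p(1-R)\}}$. Here $R$ is the minimax quadratic risk for $\Sigma^{-1}$, taken at the sample sizes $(1\pm\epsilon)n$.

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator (or Euclidean), Frobenius and nuclear norms, and $\langle A,B\rangle=\operatorname{tr}(A'B)$. Throughout, $n\to\infty$ and

$$
a_n:=\sqrt{\log n/p}\to0 .
$$

Constants $c,C$ do not depend on $n$ or $p$. Asymptotic statements are uniform over the parameter classes involved. Noninteger sample sizes are rounded down.

Section 2 develops the test and its optimality. Section 3 treats general classes, and Section 4 is a discussion. Proofs are in the Appendix.

## 2. A whitened test of sample independence

After rescaling the data, the eigenvalue condition of CL on $\Sigma$ reads as follows.

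**(C1)** $I\preceq\Sigma\preceq\kappa I$ for a constant $\kappa>1$.

### 2.1. Construction of the statistic

Let $\tilde X_i=X_i-\bar X$ and $\hat s=(n-1)^{-1}\sum_i\|\tilde X_i\|^2$. The bias-corrected inner product of CL is

$$
G_{ij}=\tilde X_i'\tilde X_j+\hat s/n .
$$

Put $r_i=n^{-1}\sum_{k\ne i}\psi_{ik}$ and $\bar r=n^{-1}\sum_ir_i$, and define

$$
d_{ij}=\psi_{ij}-r_i-r_j+\frac{n-2}{n-1}\bar r,\qquad
\mathcal F(\delta)=\Big\{\Psi:\max_{i<j}|d_{ij}|\ge\delta a_n\Big\}.
$$

The arXiv version of CL prints the last term of $d_{ij}$ as $-\bar r/(n-1)$, omitting a summand $\bar r$. That summand is needed: for equicorrelated $\Psi$ the centered data are a multiple of null data, so $d_{ij}$ must vanish.

For each pair $i<j$, fix a training set of $m+1$ indices containing neither $i$ nor $j$. Only a bounded number of distinct sets may be used. For each set, let the columns of $U\in\mathbb R^{n\times m}$ be an orthonormal basis of the zero-sum vectors supported on it, and let $Y=\mathbf XU$. Under $H_0$, the columns of $Y$ are independent $N(0,\Sigma)$ vectors, independent of $(\tilde X_i,\tilde X_j)$.

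Let $B=\hat B(Y)$ be a symmetric estimate of $\Sigma^{-1}$ with $\|B\|\le C$. Let $Q_{ij}$ project onto the orthogonal complement of $\tilde X_i$ and the columns of $Y$. With $c_0=1/(8\kappa^2)$, set

$$
c_{ij}=\frac{\tilde X_i'B\tilde X_i}{\|\tilde X_i\|^2},\qquad
w_{ij}=\frac{Q_{ij}B\tilde X_i}{\max(c_{ij},c_0)},\qquad
\hat d_{ij}=\frac{G_{ij}+w_{ij}'\tilde X_j}{\hat s}.
$$

The test statistic is

$$
T^*=p\max_{i<j}\hat d_{ij}^{\,2}. \tag{2}
$$

The use of several training sets is cross-fitting, as in Schick (1986). The projection $Q_{ij}$ protects it against dependence, because it annihilates the conditional mean of $\tilde X_j$ given $(\tilde X_i,Y)$.

We measure the quality of $B$ by the quadratic loss

$$
L(B,\Sigma)=p^{-1}\|\Sigma^{1/2}B\Sigma^{1/2}-I\|_F^2 .
$$

**Proposition 2.1.** *Assume (C1).*

*(i) For every $\Psi$, the variable $G_{ij}+w_{ij}'\tilde X_j$ has mean $d_{ij}\operatorname{tr}\Sigma$ and variance at most $Cp$. If $0<x<\delta$ and $\Psi\in\mathcal F(\delta)$, then $P(T^*>x^2\log n)\to1$.*

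*(ii) Suppose $H_0$ holds, $m=o(p)$, and $P\{L(\hat B,\Sigma)\le1-\gamma\}\to1$ for a constant $\gamma\ge1/(2\kappa)$. Then $T^*\le(4/\gamma+o_P(1))\log n$.*

Thus $\hat B$ has to be accurate only under the null.

### 2.2. Estimation of $\Sigma^{-1}$ from a training set

We use the sparsity condition of CL for $\Sigma$ alone, and weaken their condition on the dimension.

**(C2)** $\max_k\sum_{l\ne k}|\sigma_{kl}|^\tau\le K$ for constants $0<\tau<2$ and $K>0$.

**(C3)** $\log p=o(n)$.

Let $\mathcal S_0$ be the class defined by (C1) and (C2). Take $m=\lfloor\min(n/3,\sqrt p)\rfloor-1$ and three disjoint training sets. Every pair avoids one of them.

In $YY'/m$, delete the off-diagonal entries of absolute value at most $8\kappa\sqrt{\log p/m}$, following Bickel and Levina (2008). Clip the eigenvalues of the result to $[1,\kappa]$, and let $\hat B$ be the inverse. This choice is used for the rest of Section 2.

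**Proposition 2.2.** *Under (C1)–(C3) and $H_0$, with probability tending to one,*

$$
p^{-1}\|\hat B-\Sigma^{-1}\|_F^2\le C(\log p/m)^{1-\tau/2}=o(1).
$$

### 2.3. Type I error, power and the sharp constant

**Theorem 2.3.** *Under (C1)–(C3) and $H_0$, we have $T^*\le(4+o_P(1))\log n$. If also $p\ge cn$ and $\log p\le n^{1-c}$ for some $c>0$, then for every real $y$,*

$$
P(T^*-4\log n+\log\log n\le y)\to\exp\{-(8\pi)^{-1/2}e^{-y/2}\}. \tag{3}
$$

The additional conditions hold throughout the range of CL, so their critical values can be used unchanged.

**Theorem 2.4.** *Assume (C1)–(C3) and let $2<x<\delta$. The test that rejects when $T^*>x^2\log n$ has size tending to zero and power tending to one, uniformly over $\mu$, $\Sigma\in\mathcal S_0$ and all $\Psi\in\mathcal F(\delta)$. The level-$\alpha$ test based on (3) also has power tending to one uniformly on this set.*

The procedure uses the eigenvalue bounds in (C1), but not $\tau$ or $K$.

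To state optimality, define for a class $\mathcal S$ of covariance matrices

$$
\pi_n(\delta)=\sup_{0\le g\le1}\Big\{\inf_{\mu,\ \Sigma\in\mathcal S,\ \Psi\in\mathcal F(\delta)}Eg(\mathbf X)-\sup_{\mu,\ \Sigma\in\mathcal S,\ \Psi=I}Eg(\mathbf X)\Big\}.
$$

This is the largest possible excess of worst-case power over size. We call $\delta^*$ the *sharp constant* if $\pi_n(\delta)\to1$ for $\delta>\delta^*$ and $\pi_n(\delta)\to0$ for $\delta<\delta^*$.

**Theorem 2.5.** *Let $\mathcal S=\mathcal S_0$.*

*(i) If $\log p=o(n)$, the sharp constant is $2$.*

*(ii) If $\liminf(\log p)/n>0$, then $\pi_n(\delta)\to0$ for some $\delta>2$.*

*(iii) If $\log p\ge2n$, $\kappa$ is an integer and $K\ge\kappa$, the sharp constant is $\kappa^{1/2}+\kappa^{-1/2}$.*

Part (ii) applies along subsequences. Hence (C3) is necessary and sufficient for attaining the boundary of the problem with known $\Sigma$.

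## 3. General classes of covariance matrices

Let $\mathcal S$ be any nonempty class, possibly depending on $n$, whose members satisfy (C1). We assume that it is closed under shrinkage.

**(C4)** If $\Sigma\in\mathcal S$ and $0\le t\le1$, then $\Sigma_t:=(1-t)\Sigma+tI\in\mathcal S$.

This holds for $\mathcal S_0$, and for the banded and the Toeplitz matrices satisfying (C1). For estimators based on $m$ independent $N(0,\Sigma)$ vectors, define

$$
R_m=\inf_{\hat B}\sup_{\Sigma\in\mathcal S}EL(\hat B,\Sigma),\qquad
\delta_m=\frac{2}{\sqrt{1-R_m}} .
$$

The estimator $2I/(\kappa+1)$ shows that

$$
1-R_m\ge\frac{4\kappa}{(\kappa+1)^2}\ge\frac1\kappa,\qquad
2\le\delta_m\le\kappa^{1/2}+\kappa^{-1/2}. \tag{4}
$$

**Theorem 3.1.** *Assume (C1) and (C4), and fix $0<\epsilon<1$.*

*(i) $\pi_n(\delta_{(1+\epsilon)n}-\epsilon)\to0$. This holds even if $\mu=0$ is known and exactly one pair of samples is correlated.*

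*(ii) $\pi_n(\delta_{(1-\epsilon)n}+\epsilon)\to1$ in each of the following cases:*

- *(a) $p/n\to\infty$;*
- *(b) $\mathcal S=\mathcal S_0$;*
- *(c) the alternatives are restricted to have at most $s_n=o(1/a_n)$ nonzero entries per row.*

Not knowing $\Sigma$ therefore reduces the effective number of variables from $p$ to $p(1-R_n)$, up to an arbitrarily small relative change of sample size. The theorem is related in spirit to Klaassen (1987), who showed that efficient estimation requires a consistently estimable influence function. Here consistency may fail, and the loss is quantified.

**Corollary 3.2.** *Let $p/n\to\infty$ and $1\le A\le(\kappa+1)^2/(4\kappa)$. For the class of all $\Sigma$ satisfying (C1) and $A_p\le A$, the sharp constant is $2\sqrt A$.*

So the factor $\sqrt{A_p}$ of CL is the exact cost of an unstructured covariance matrix when $p\gg n$.

## 4. Discussion

Two questions remain open. First, for general classes with $p=O(n)$, our upper bound requires sparse $\Psi$. This restriction is absent for the class of CL. Second, when $\log p\asymp n$ and Theorem 2.5(iii) does not apply, we have not evaluated $R_m$ for $\mathcal S_0$. The two bounds of Theorem 3.1 then agree as $\epsilon\to0$ unless the risk jumps at sample size $n(1+o(1))$, and we have not excluded such jumps. As in CL, normality is used throughout.

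# Appendix

## A. Proofs of the results in Section 2

### A.1. Proof of Proposition 2.1

(i) We have $\operatorname{Cov}(\tilde X_i,\tilde X_j)=\phi_{ij}\Sigma$, where

$$
\phi_{ij}=\psi_{ij}-r_i-r_j+\bar r-1/n,\qquad|\phi_{ij}|\le4 .
$$

Thus $E\hat s=\{1-n\bar r/(n-1)\}\operatorname{tr}\Sigma$ and $EG_{ij}=d_{ij}\operatorname{tr}\Sigma$. Also

$$
\operatorname{Var}(\tilde X_i'\tilde X_j)=(\phi_{ii}\phi_{jj}+\phi_{ij}^2)\|\Sigma\|_F^2 ,
$$

so $G_{ij}$ and $\hat s$ have variance $O(p)$.

By the Kronecker structure, the law of $\tilde X_j$ given $(\tilde X_i,Y)$ is normal. Its mean is a linear combination of $\tilde X_i$ and the columns of $Y$, and its covariance is at most $4\Sigma$. Hence

$$
E(w_{ij}'\tilde X_j)=0,\qquad E(w_{ij}'\tilde X_j)^2\le4\kappa E\|w_{ij}\|^2\le Cp .
$$

Since $\bar r\ge-1/n$, we have $\hat s\le(1+o_P(1))\operatorname{tr}\Sigma$. At a pair maximizing $|d_{ij}|$, Chebyshev's inequality and $p^{-1/2}=o(a_n)$ give $|\hat d_{ij}|\ge(\delta-o_P(1))a_n$.

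(ii) With probability tending to one, all the estimates $B$ in use have loss at most $1-\gamma$. For such a $B$, the matrix $M=\Sigma^{1/2}B\Sigma^{1/2}$ satisfies $2\operatorname{tr}M\ge\gamma p+\|M\|_F^2$. Therefore

$$
\operatorname{tr}M\ge\sqrt{\gamma p}\,\|M\|_F,\qquad
c_B:=\operatorname{tr}M/\operatorname{tr}\Sigma\ge2c_0. \tag{5}
$$

For standard normal $z$ and fixed $A$, the Hanson–Wright inequality gives

$$
|z'Az-\operatorname{tr}A|\le C(\|A\|_F\sqrt{\log n}+\|A\|\log n)
$$

with probability at least $1-n^{-3}$. Apply it conditionally on $Y$, and let $\Pi$ project onto the span of $Y$. With probability tending to one, for all pairs,

$$
\begin{gathered}
\|\tilde X_i\|^2=(1-1/n)\operatorname{tr}\Sigma+O(pa_n),\qquad c_{ij}=c_B+O(a_n),\\
\|\Sigma^{1/2}B\tilde X_i\|^2\le\|M\|_F^2+O(pa_n),\qquad
\|\Pi\tilde X_i\|^2+\|\Pi B\tilde X_i\|^2=O(m+\log n).
\end{gathered}
$$

In particular, $\hat s=\operatorname{tr}\Sigma+O(pa_n)$.

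The vector $v=B\tilde X_i/c_{ij}-\tilde X_i$ is orthogonal to $\tilde X_i$, and $w_{ij}=Q_{ij}v$. Thus

$$
\|v-w_{ij}\|^2=\|\Pi v\|^2+\frac{(v'\Pi\tilde X_i)^2}{\|(I-\Pi)\tilde X_i\|^2}=O(m+\log n),
$$

and so

$$
\|\tilde X_i+w_{ij}-B\tilde X_i/c_B\|^2=O(m+\log n)=o(p). \tag{6}
$$

The vector $\xi_{ij}=\tilde X_j+\tilde X_i/(n-1)$ has law $N(0,\frac{n-2}{n-1}\Sigma)$ and is independent of $(\tilde X_i,Y)$. Moreover,

$$
\hat s\hat d_{ij}=(\tilde X_i+w_{ij})'\xi_{ij}+\frac{\hat s}n-\frac{\|\tilde X_i\|^2}{n-1}
=(\tilde X_i+w_{ij})'\xi_{ij}+O(pa_n/n). \tag{7}
$$

For each pair, (5) and (6) hold on an event determined by $(\tilde X_i,Y)$. On that event, the leading term of (7) is conditionally centered normal, with standard deviation at most $(1+o(1))\operatorname{tr}\Sigma/\sqrt{\gamma p}$. A union bound over the pairs completes the proof. ∎

### A.2. Proof of Proposition 2.2

Let $\lambda=4\kappa\sqrt{\log p/m}=o(1)$. By Bernstein's inequality, all entries of $YY'/m-\Sigma$ are at most $\lambda$ in absolute value with probability tending to one. After thresholding, the off-diagonal errors are then at most $\min(3\lambda,|\sigma_{kl}|)$. The squared Frobenius error is at most $p\{\lambda^2+K(3\lambda)^{2-\tau}\}$.

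Clipping is the Frobenius projection onto the convex set (C1), so it does not increase the error. Neither does inversion, because both matrices dominate $I$. ∎

### A.3. Proof of Theorems 2.3 and 2.4

Proposition 2.2 gives $L(\hat B,\Sigma)=o_P(1)$ under $H_0$. Everything except (3) now follows from Proposition 2.1.

Under the additional conditions, $(\log p)/m$ and $(m+\log n)/p$ are $O(n^{-c})$ for some $c>0$. Proposition 2.2, the Hanson–Wright inequality and (6) yield, after decreasing $c$,

$$
\max_{i<j}\big\|\tilde X_i+w_{ij}-p^{-1}(\operatorname{tr}\Sigma)\Sigma^{-1}\tilde X_i\big\|=O_P(n^{-c}\sqrt p).
$$

Put $u_{ij}=\tilde X_i'\Sigma^{-1}\xi_{ij}/p$. By (7) and conditional normal tail bounds,

$$
\max_{i<j}|u_{ij}|=O_P(a_n),\qquad\max_{i<j}|\hat d_{ij}-u_{ij}|=O_P(n^{-c}a_n).
$$

Hence $T^*=p\max u_{ij}^2+o_P(1)$.

Now compute $p\max G_{ij}^2/(\|\tilde X_i\|^2\|\tilde X_j\|^2)$ from the whitened data $\Sigma^{-1/2}\mathbf X$. By (7) with $w_{ij}=0$, this also equals $p\max u_{ij}^2+o_P(1)$. Proposition 2.3 of CL states that this statistic has the limit (3) under $H_0$ when the covariance matrix is $I$ and $p\ge cn$. ∎

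### A.4. Proof of Theorem 2.5

We use Theorem 3.1, whose proof does not depend on Theorem 2.5. Part (i) follows from Theorem 2.4, Theorem 3.1(i) and (4). For the other parts we bound $R_m$ from below.

For a scalar $c$, put $\Delta=\Sigma-c\Sigma^2$ and $F=B-cI$. Since $\Sigma\succeq I$,

$$
pL(B,\Sigma)\ge pL(cI,\Sigma)-2\langle F,\Delta\rangle+\|F\|_F^2 .
$$

So for any prior on $\mathcal S$, with $Y$ denoting the $p\times m$ sample,

$$
R_m\ge EL(cI,\Sigma)-p^{-1}E\|E(\Delta\mid Y)\|_F^2. \tag{8}
$$

Fix an integer $b\ge2$ and $1<\lambda\le\kappa$. Partition the first $b\lfloor p/b\rfloor$ coordinates uniformly at random into blocks of size $b$. Let $\Sigma$ be block diagonal, with blocks

$$
\Gamma=I_b+(\lambda-1)\mathbf1\mathbf1'/b
$$

and with the identity on the remaining coordinates. Take $c=\operatorname{tr}\Gamma/\operatorname{tr}\Gamma^2$. Then

$$
L(cI,\Sigma)\to1-1/A_\Gamma,\qquad A_\Gamma=\frac{b(\lambda^2+b-1)}{(\lambda+b-1)^2}>1 .
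$$

On each block, $\Delta$ has zero diagonal and constant off-diagonal entries.

Let $q_l$ be the posterior probability that $l\ne1$ shares a block with $1$, and let $\hat l$ maximize $q_l$. Let $\mathcal E$ be the event that $\hat l$ does share a block with $1$. By symmetry and $\sum_lq_l=b-1$, the subtracted term in (8) is at most $CP(\mathcal E)+o(1)$.

We bound $P(\mathcal E)$ by swapping labels, a device familiar from database alignment (Dai, Cullina and Kiyavash, 2019). Let $\ell_k$ be the likelihood ratio of the partition with labels $1$ and $k$ exchanged to the true partition. In any partition, at most $b$ such exchanges put $1$ in the block of $\hat l$. Changing variables in the sum over partitions therefore gives

$$
E\Big(1_{\mathcal E}\sum_k\ell_k\Big)\le b. \tag{9}
$$

Write $y_k$ for row $k$ of $Y$, and $z_k$ for the sum of the other rows in its block. For $k$ in a different block from $1$,

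$$
\log\ell_k=b^{-1}(1-1/\lambda)\langle y_k-y_1,\ z_1-z_k\rangle .
$$

Given the partition, this has variance $O(m)$ and mean $-\beta m$, where

$$
\beta=\frac{2(b-1)(\lambda-1)^2}{b^2\lambda}.
$$

By the inequalities of Chebyshev and Markov, with probability tending to one at least $p/2$ indices satisfy $\log\ell_k\ge-\beta m-m^{2/3}$. If $\liminf(\log p)/m>\beta$, then $\sum_k\ell_k\to\infty$ in probability, and (9) forces $P(\mathcal E)\to0$. In that case (8) gives $\liminf\delta_m\ge2\sqrt{A_\Gamma}$.

For (ii), take $b=2$, $m=2n$, and $\lambda$ so close to $1$ that (C2) and the condition on $\beta$ hold. Since $\delta_m$ is nonincreasing in $m$, Theorem 3.1(i) with small $\epsilon$ applies.

For (iii), take $b=\kappa+1$ and $\lambda=\kappa$. Then (C2) holds for $K\ge\kappa$, and

$$
A_\Gamma=\frac{(\kappa+1)^2}{4\kappa},\qquad\beta=2\Big(\frac{\kappa-1}{\kappa+1}\Big)^2<2 .
$$

Apply Theorem 3.1 with small $\epsilon$, using (4) for the upper bound. ∎

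## B. Technical lemmas

Throughout this section $\Sigma$ satisfies (C1). Given $\gamma\in[1/(2\kappa),1]$, $\Lambda\ge1$ and $0<t<1/2$, let

$$
\mathcal W=\{W=W':\ \|W\|_F^2\le\gamma p,\ \|W\|\le\Lambda\}.
$$

Call a nonzero symmetric matrix $B$ *aligned* if

$$
\langle I-W,\ \Sigma_t^{1/2}B\Sigma_t^{1/2}\rangle\ge0\quad\text{for all }W\in\mathcal W .
$$

**Lemma B.1.** *For every $\zeta>0$ there are $\Lambda$ and $t$, depending only on $\kappa$ and $\zeta$, with the following property. Suppose a list of $e^{o(n)}$ symmetric matrices contains an aligned one. From the list and $\epsilon n$ independent $N(0,\Sigma)$ vectors, with $\epsilon>0$ fixed, one can construct $\hat B$ such that*

$$
P\{L(\hat B,\Sigma)\le1-\gamma+\zeta\}\to1 .
$$

*The bound $\|\hat B\|\le C$ holds whatever the list.*

*Proof.* Until the last step, constants depend only on $\kappa$.

*Trimming.* Scale an aligned $B$ so that $\|B\|_*=p$, and put $M=\Sigma_t^{1/2}B\Sigma_t^{1/2}$. If $F\in\mathcal W$, then $\Sigma_t^{-1/2}F\Sigma_t^{-1/2}\in\mathcal W$. Hence

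$$
\langle F,B\rangle\le\operatorname{tr}M\le\kappa p\qquad(F\in\mathcal W). \tag{10}
$$

The choice $F=\sqrt\gamma\operatorname{sign}(B)$ gives $\operatorname{tr}M\ge\sqrt\gamma\,p$.

Put $\Lambda_0=\Lambda/(2\kappa)$, and obtain $\bar B$ by clipping the eigenvalues of $B$ at $\pm\Lambda_0$. The choice $F=\sqrt{\gamma p}\,\bar B/\max(\|\bar B\|_F,\sqrt p)$ gives $\|\bar B\|_F^2\le Cp$.

Let $\nu(x)$ count the eigenvalues of $B$ exceeding $x$ in absolute value. Then $\int_0^{\Lambda_0}2x\nu(x)\,dx=\|\bar B\|_F^2$. So a minimizer $x$ of $x^2\nu(x)$ on $[1,\Lambda_0]$ satisfies

$$
x^2\nu(x)\le\omega^2p,\qquad\omega^2:=C/\log\Lambda_0 .
$$

Take $\Lambda$ large. Delete these $\nu(x)$ eigenvalues from $B$ to obtain $B_1$, and put $M_1=\Sigma_t^{1/2}B_1\Sigma_t^{1/2}$. The matrix $B_1$ is a function of $B$ alone. Using $F=\sqrt\gamma\,\omega^{-1}\operatorname{sign}(B-B_1)$ in (10) gives $\|B-B_1\|_*\le C\omega p$. Thus $|\operatorname{tr}M-\operatorname{tr}M_1|\le C\omega p$.

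Let $Q$ project onto the kernel of $M-M_1$, which has codimension $\nu(x)$, and put $M_0=QM_1Q$. Then

$$
\|M_1-M_0\|_F\le2\kappa x\sqrt{\nu(x)}\le C\omega\sqrt p .
$$

Since $\|M_1\|_F\ge\operatorname{tr}M_1/\sqrt p$, we get $\|M_0\|_F\ge\sqrt{\gamma p}/2$. Therefore $W=\sqrt{\gamma p}\,M_0/\|M_0\|_F$ has norm at most $2\kappa x\le\Lambda$ and lies in $\mathcal W$. As $\langle M_0,M\rangle=\|M_0\|_F^2$, alignment gives $\sqrt{\gamma p}\,\|M_0\|_F\le\operatorname{tr}M$. Combining these bounds,

$$
\min_cL(cB_1,\Sigma_t)=1-\frac{(\operatorname{tr}M_1)^2}{p\|M_1\|_F^2}\le1-\gamma+C\omega .
$$

The minimizing $c$ lies in $[0,2/\sqrt\gamma]$. The loss at this $c$ is at most $1$, so $\|cB_1\|_F\le2\sqrt p$. Replacing $\Sigma_t$ by $\Sigma$ thus changes the loss by at most $Ct$. Choose $\Lambda$ and $t$ so that $C(\omega+t)\le\zeta/2$.

*Selection.* Trim every nonzero member of the list, and multiply it by every $c\in n^{-1}\mathbb Z\cap[0,2/\sqrt\gamma]$. Together with the zero matrix, this gives $N_0=e^{o(n)}$ candidates of bounded norm. One of them has loss at most $1-\gamma+\zeta/2+o(1)$.

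For independent $y_1,y_2\sim N(0,\Sigma)$ and a candidate $B$, the variable

$$
1-2y_1'By_1/p+(y_1'By_2)^2/p
$$

has mean $L(B,\Sigma)$ and bounded variance. Use the median of means (Nemirovsky and Yudin, 1983) with $k$ groups, where $\log(nN_0)\ll k\ll n$. By the inequalities of Chebyshev and Hoeffding, all losses are estimated within $\zeta/8$ with probability at least $1-N_0e^{-k/8}$. Select the candidate with the smallest estimate. ∎

**Lemma B.2.** *Fix $t,\eta\in(0,1)$. Let $D^0$ have independent $N(0,\Sigma)$ columns. Put $D^l=\sqrt{1-t}\,D^0+\sqrt t\,Z^l$ for $1\le l\le n$, with independent standard normal matrices $Z^l$. If $P(D^1\in\mathcal D)\ge\eta$, then some $D^l$, $l\ge1$, lies in $\mathcal D$ with probability tending to one.*

*Proof.* Let $f(y)=P(D^1\in\mathcal D\mid D^0=y)$. The set $\{f\ge\eta/2\}$ has probability at least $\eta/2$. By Gaussian concentration, the Frobenius distance from $D^0$ to this set is $O_P(1)$. Cauchy–Schwarz applied to the likelihood ratio of a Gaussian shift gives

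$$
f(\tilde y)^2\le f(y)\exp(\|y-\tilde y\|_F^2/t).
$$

Hence $1/f(D^0)=O_P(1)$, and $E\{1-f(D^0)\}^n\to0$. ∎

The next lemma extends the known-covariance lower bound of CL. Reaching the constant $4$ in it requires a truncated second moment, as in Ingster and Suslina (2003).

**Lemma B.3.** *Let $W$ be symmetric. Let $\mathsf P_W$ be the joint normal law of $N$ vectors with law $N(0,\Sigma)$, independent except that the first two have cross-covariance $a\Sigma^{1/2}W\Sigma^{1/2}$. Suppose that*

$$
N\to\infty,\qquad a\|W\|\to0,\qquad\limsup a^2\|W\|_F^2/\log N<4 .
$$

*Then $\mathsf P_Wg-\mathsf P_0g\to0$ uniformly over functions $0\le g\le1$ that are invariant under permutations of the vectors.*

*Proof.* Let $\ell_{ij}$ be the likelihood ratio when the correlated pair is $(i,j)$, and let $\rho_r$ be the eigenvalues of $aW$. Under $\mathsf P_W$, the variable $\log\ell_{12}$ is distributed as

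$$
-\tfrac12\sum_r\log(1-\rho_r^2)+\tfrac12\sum_r\rho_r(z_r^2-\tilde z_r^2),
$$

with independent standard normal $z_r,\tilde z_r$. Its variance is $O(\log N)$, so $\mathsf P_W(\ell_{12}>N^{2-c})\to0$ for some $c>0$.

Under $\mathsf P_0$, the average of $\ell_{ij}1\{\ell_{ij}\le N^{2-c}\}$ over pairs therefore has mean $1-o(1)$. Disjoint pairs are independent, and $E\ell_{12}\ell_{13}=1$. So its variance is $O(N^{-1}+N^{-c})$. It follows that the average $\bar\ell$ of the $\ell_{ij}$ tends to $1$ in $L^1(\mathsf P_0)$. Finally, $\mathsf P_Wg=\mathsf P_0(g\bar\ell)$. ∎

The last lemma is a form of soft covering; compare Cuff (2013).

**Lemma B.4.** *Let $\mathsf Q$ be a finite mixture of joint normal laws of two $N(0,\Sigma)$ vectors, with all canonical correlations $O(a_n)$. Let $k=\lceil\sqrt n\rceil$, and let $A_1,A_2$ be independent $p\times k$ matrices with independent $N(0,\Sigma)$ columns. There are random $u,v\in\{\pm k^{-1/2}\}^k$, dependent on $(A_1,A_2)$, such that the law of $(A_1u,A_2v)$ is within $O(n^{-1/9})$ of $\mathsf Q$ in total variation.*

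*Proof.* Let $\ell$ be the density of $\mathsf Q$ relative to $N(0,\Sigma)^{\otimes2}$. Choose $(u,v)$ with probability proportional to $\ell(A_1u,A_2v)$, and let $\bar\ell$ be the uniform average of these weights. If the law of $(A_1,A_2)$ were reweighted by $\bar\ell$, the output would have law exactly $\mathsf Q$. It therefore suffices to bound $E|\bar\ell-1|$. By convexity we may assume that $\mathsf Q$ has one component, with canonical correlations $\rho_r$.

In canonical coordinates, Mehler's formula reads $\ell(x,y)=\sum_\alpha\rho^\alpha H_\alpha(x)H_\alpha(y)$, with orthonormal Hermite polynomials $H_\alpha$. For independent uniform $u,v,\tilde u,\tilde v$, it gives

$$
E\bar\ell^{\,2}=E\prod_r\{1-\rho_r^2(u'\tilde u)(v'\tilde v)\}^{-1}
\le E\exp(C|u'\tilde u|\log n)\le1+\frac{C\log n}{\sqrt k}.
$$

The last step holds because $\sqrt k\,u'\tilde u$ is sub-Gaussian. Since $E\bar\ell=1$, the claim follows. ∎

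## C. Proofs of the results in Section 3

### C.1. Proof of Theorem 3.1(i)

We convert a powerful test into an estimator whose risk is below the minimax risk.

Suppose that $\pi_n(\delta_{(1+\epsilon)n}-\epsilon)>\eta>0$ along a subsequence on which $R_{(1+\epsilon)n}\to R$. Put

$$
\delta=2/\sqrt{1-R}-\epsilon/2,\qquad a=\delta a_n .
$$

The matrix $\Psi^{ij}=I+a(e_ie_j'+e_je_i')$ has $d_{ij}\ge a(1-2/n)$, so it is eventually among the alternatives. Take $\mu=0$ and average a test over permutations of the columns. We obtain a permutation-invariant $g$ with

$$
E_{\Sigma,\Psi^{12}}\,g-E_{\Sigma,I}\,g\ge\eta\qquad\text{for all }\Sigma\in\mathcal S. \tag{11}
$$

Lemma B.3 with $W=I$ rules out $\delta<2$. We may therefore choose $\gamma$ and $\zeta>0$ with

$$
1-R+2\zeta<\gamma<4/\delta^2\le1 .
$$

Take $\Lambda$ and $t$ from Lemma B.1, and fix $\Sigma\in\mathcal S$. By (C4), inequality (11) holds at $\Sigma_t$.

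*Step 1: condition on most of the samples.* Let $N=\lceil n/(\log n)^3\rceil$. Write $g_D$ for $g$ as a function of its first $N$ columns, with the others fixed at $D$. Let $\mathsf P_W$ be the laws of Lemma B.3 with covariance matrix $\Sigma_t$. By (11), the set

$$
\mathcal D=\{D:\ \mathsf P_Ig_D-\mathsf P_0g_D\ge\eta/2\}
$$

has probability at least $\eta/2$ when $D$ has independent $N(0,\Sigma_t)$ columns. Since $\gamma\delta^2<4$ and $\log N\sim\log n$, Lemma B.3 gives, for large $n$,

$$
\mathsf P_Ig_D-\mathsf P_Wg_D\ge\eta/3\qquad(D\in\mathcal D,\ W\in\mathcal W). \tag{12}
$$

*Step 2: differentiate the test.* Let $Z$ be a standard normal $p\times N$ matrix with columns $Z_i$. Define

$$
h_D(x)=\tfrac12E\big[g_D(\sqrt{1-t}\,x+\sqrt t\,Z)(Z_1Z_2'+Z_2Z_1')\big].
$$

This function does not depend on $\Sigma$. Bessel's inequality gives $\|h_D(x)\|_F\le1$.

For symmetric $V$ with $\|V\|\le\Lambda$, let $\mathsf Q_V$ be the joint normal law of $N$ vectors with law $N(0,\Sigma)$, independent except that the first two have cross-covariance $a(1-t)^{-1}\Sigma_t^{1/2}V\Sigma_t^{1/2}$. It exists for large $n$, because its canonical correlations are $O(a_n)$. If $x\sim\mathsf Q_V$, then $\sqrt{1-t}\,x+\sqrt t\,Z\sim\mathsf P_V$.

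Put $H_V=\mathsf Q_Vh_D$. The function $y\mapsto Eg_D(y+\sqrt tZ)$ has bounded derivatives. Its mixed Hessian in the first two columns is $t^{-1}E[g_D(y+\sqrt tZ)Z_1Z_2']$. The derivative of a Gaussian expectation in a cross-covariance is the expected mixed derivative (Price, 1958). Hence

$$
\mathsf P_Ig_D-\mathsf P_Wg_D=\frac at\int_0^1\big\langle I-W,\ \Sigma_t^{1/2}H_{W+\theta(I-W)}\Sigma_t^{1/2}\big\rangle\,d\theta. \tag{13}
$$

*Step 3: find one matrix that works for all $W$.* This use of duality, followed by sampling, is modeled on the proof of the dense model theorem by Reingold et al. (2008).

Fix $D\in\mathcal D$. The convex hull of $\{H_V:\|V\|\le\Lambda\}$ and the set $\mathcal W$ are compact and convex. By (12), (13) and von Neumann's minimax theorem, there is a finite mixture $\mathsf Q$ of the $\mathsf Q_V$ such that $H=\mathsf Qh_D$ satisfies

$$
\langle I-W,\ \Sigma_t^{1/2}H\Sigma_t^{1/2}\rangle\ge\frac{t\eta}{3a}\qquad\text{for all }W\in\mathcal W. \tag{14}
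$$

Let $\hat H$ be the average of $h_D$ over $J=\lceil(\log n)^2\rceil$ independent draws from $\mathsf Q$. Then $E\|\hat H-H\|_F^2\le1/J$. Replacing $H$ by $\hat H$ changes the left side of (14), uniformly in $W$, by at most

$$
2\kappa\sqrt p\,\|\hat H-H\|_F=O_P(\sqrt p/\log n)=o_P(1/a).
$$

Thus $\hat H$ is aligned with probability tending to one, uniformly in $D\in\mathcal D$.

*Step 4: build the estimator.* The set $\mathcal D$ and the law $\mathsf Q$ depend on $\Sigma$, but they will be used only in the analysis.

From $n-N$ independent $N(0,\Sigma)$ vectors, form $D^1,\dots,D^n$ as in Lemma B.2. Let $k=\lceil\sqrt n\rceil$. For each $r\le J$, take fresh sample matrices $A_1^r,A_2^r,A_3^r$ with $k$, $k$ and $N-2$ columns. List all matrices

$$
\frac1J\sum_{r=1}^Jh_{D^l}(A_1^ru_r,\ A_2^rv_r,\ A_3^r),\qquad1\le l\le n,\quad u_r,v_r\in\{\pm k^{-1/2}\}^k .
$$

The list uses $n+o(n)$ observations and no knowledge of $\Sigma$. It has at most $n4^{kJ}=e^{o(n)}$ members.

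By Lemma B.2, some $D^l$ lies in $\mathcal D$ with probability tending to one. Condition on $D^1,\dots,D^n$ and take the corresponding $\mathsf Q$. By Lemma B.4, the signs can be chosen so that the $J$ arguments of $h_{D^l}$ are jointly within $O(Jn^{-1/9})=o(1)$ of $\mathsf Q^{\otimes J}$ in total variation. By Step 3, the list contains an aligned matrix with probability tending to one.

Apply Lemma B.1 with $\epsilon n/2$ further observations. The resulting estimator has bounded loss, and its randomization can be removed by convexity of $L$. All bounds were uniform in $\Sigma\in\mathcal S$. Therefore

$$
R_{(1+\epsilon)n}\le1-\gamma+\zeta+o(1)\le R-\zeta+o(1),
$$

a contradiction. ∎

### C.2. Proof of Theorem 3.1(ii)

By passing to subsequences, assume that $R_{(1-\epsilon)n}\to R$, and that either $p/n\to\infty$ or $p=O(n)$. Take a small $\zeta>0$, put $\gamma=1-R-\zeta$, and take $\Lambda$ and $t$ from Lemma B.1.

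Let $\hat B_0$ use $(1-\epsilon)n$ observations and have maximal risk $R+o(1)$. By (C4) and Markov's inequality, on data from $N(0,\Sigma_t)$ it satisfies $L(\hat B_0,\Sigma_t)\le1-\gamma$ with probability bounded away from zero. Such a matrix is aligned, by (5) and Cauchy–Schwarz.

Apply $\hat B_0$ to the $n$ noisy copies in Lemma B.2, and then apply Lemma B.1. This gives an estimator $\hat B$ of bounded norm, based on $m=(1-\epsilon/2)n$ observations, with

$$
P\{L(\hat B,\Sigma)\le R+2\zeta\}\to1 .
$$

Split the indices into $\lceil5/\epsilon\rceil$ nearly equal folds. For the pair $(i,j)$, train on the first $m+1$ indices outside the folds of $i$ and $j$. For small $\zeta$ we can choose

$$
\frac2{\sqrt{1-R-2\zeta}}<x<\frac2{\sqrt{1-R}}+\epsilon .
$$

*Case (a).* Here $m=o(p)$. By Proposition 2.1, both errors of the test $T^*>x^2\log n$ tend to zero.

*Case (b).* By (a), we may assume $p=O(n)$. Then Theorem 2.4 applies, and $\delta_{(1-\epsilon)n}\ge2$.

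*Case (c).* Again assume $p=O(n)$, so that $s_n=o(n)$. Let $Q_{ij}$ now project onto the orthogonal complement of $\tilde X_i$ only. In the proof of Proposition 2.1(ii) we then have $w_{ij}=v$, so its conclusion holds without $m=o(p)$. Reject if

$$
T^*>x^2\log n\qquad\text{or}\qquad\max_{i<j}|G_{ij}|/\hat s>3\sqrt\kappa\,a_n .
$$

The second rule is (2) with $B=2I/(\kappa+1)$, for which $w_{ij}=0$. By Proposition 2.1 and (4), it has vanishing size and detects $\mathcal F(4\sqrt\kappa)$.

For the remaining alternatives, $\max_{i\ne j}|\psi_{ij}|=O(a_n)$, because $|d_{ij}-\psi_{ij}|\le3(s_n/n)\max_{k\ne l}|\psi_{kl}|$. Consequently

$$
\|\Psi-I\|=o(1),\qquad\|U'\Psi(e_i-\mathbf1/n)\|=O(\sqrt{s_n}\,a_n),
$$

and the second bound also holds for $j$. So $v_i=E(\tilde X_i\mid Y)$ and $v_j=E(\tilde X_j\mid Y)$ have squared norm $O_P(ps_na_n^2)=o_P(pa_n)$.

We have $E(\tilde X_j\mid\tilde X_i,Y)=v_j+b(\tilde X_i-v_i)$ for a bounded scalar $b$. Put $z=v_j-bv_i$. Since $w_{ij}\perp\tilde X_i$,

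$$
w_{ij}'\tilde X_j=w_{ij}'z+O_P(\sqrt p).
$$

The vector $w_{ij}$ is a linear combination of $\tilde X_i$ and $B\tilde X_i$ with bounded coefficients. For $F\in\{I,B\}$, the independence of $\tilde X_i-v_i$ and $Y$ gives

$$
\tilde X_i'Fz=(\tilde X_i-v_i)'Fz+v_i'Fz=O_P(\sqrt p)+o_P(pa_n).
$$

Hence $w_{ij}'\tilde X_j=o_P(pa_n)$ at the pair maximizing $|d_{ij}|$. The power tends to one as in Proposition 2.1(i). ∎

### C.3. Proof of Corollary 3.2

Shrinkage does not increase $A_p$, so (C4) holds. For one observation $y$, the estimator $\min\{1,p/(A\|y\|^2)\}I$ has risk

$$
1-2/A+A_p/A^2+o(1)\le1-1/A+o(1).
$$

For the lower bound, choose $\Sigma_*$ in the class with eigenvalues in $\{1,\kappa\}$ and $A_p\to A$. Use the prior $\Sigma=O\Sigma_*O'$ with $O$ Haar distributed. In (8), take $c=\operatorname{tr}\Sigma_*/\operatorname{tr}\Sigma_*^2$. Then $L(cI,\Sigma)=1-1/A_p$ and $\operatorname{tr}\Delta=0$.

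The matrix $E(\Delta\mid Y)$ commutes with every orthogonal map that fixes the columns of $Y$. It therefore preserves their span and is a scalar on the orthogonal complement. It has bounded norm and zero trace, so for $m\le2n$ this scalar is $O(m/p)$. Thus $\|E(\Delta\mid Y)\|_F^2=O(m)=o(p)$.

It follows that $R_m\to1-1/A$ for $1\le m\le2n$, and Theorem 3.1 completes the proof. ∎

## References

Allen, G. I. and Tibshirani, R. (2012). Inference with transposable data: modelling the effects of row and column correlations. *J. R. Stat. Soc. B* 74, 721–743.

Bickel, P. J. and Levina, E. (2008). Covariance regularization by thresholding. *Ann. Statist.* 36, 2577–2604.

Cai, T. T., Liu, W. and Xia, Y. (2014). Two-sample test of high dimensional means under dependence. *J. R. Stat. Soc. B* 76, 349–372.

Chen, X. and Liu, W. (2018). Testing independence with high-dimensional correlated samples. *Ann. Statist.* 46, 866–894. Numbering follows arXiv:1703.08843.

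Chen, X., Yang, D., Xu, Y., Xia, Y., Wang, D. and Shen, H. (2020). Testing and support recovery of correlation structures for matrix-valued observations with an application to stock market data. arXiv:2006.16501.

Cuff, P. (2013). Distributed channel synthesis. *IEEE Trans. Inform. Theory* 59, 7071–7096.

Dai, O. E., Cullina, D. and Kiyavash, N. (2019). Database alignment with Gaussian features. arXiv:1903.01422.

Efron, B. (2009). Are a set of microarrays independent of each other? *Ann. Appl. Stat.* 3, 922–942.

Ingster, Yu. I. and Suslina, I. A. (2003). *Nonparametric Goodness-of-Fit Testing under Gaussian Models.* Springer.

Jiang, T. (2004). The asymptotic distributions of the largest entries of sample correlation matrices. *Ann. Appl. Probab.* 14, 865–880.

Klaassen, C. A. J. (1987). Consistent estimation of the influence function of locally asymptotically linear estimators. *Ann. Statist.* 15, 1548–1562.

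Nemirovsky, A. S. and Yudin, D. B. (1983). *Problem Complexity and Method Efficiency in Optimization.* Wiley.

Pan, G., Gao, J. and Yang, Y. (2014). Testing independence among a large number of high-dimensional random vectors. *J. Amer. Statist. Assoc.* 109, 600–612.

Price, R. (1958). A useful theorem for nonlinear devices having Gaussian inputs. *IRE Trans. Inform. Theory* 4, 69–72.

Reingold, O., Trevisan, L., Tulsiani, M. and Vadhan, S. (2008). Dense subsets of pseudorandom sets. *Proc. 49th IEEE FOCS*, 76–85.

Schick, A. (1986). On asymptotically efficient estimation in semiparametric models. *Ann. Statist.* 14, 1139–1151.
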